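\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\hd}{\mathbf{t}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}

\title{Clique Supersaturation for Complete Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many copies of $K_{s,t}$ are forced by a given number of $r$-cliques. For example, we show that an $n$-vertex graph with $kn^2$ triangles, where $k\ge k_0(t)$, must contain
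\[k^{t+1/3}\,n^{8/3+o_t(1)}\]
copies of $K_{3,t}$, and that this is best possible for every such $k$. More generally, for all $3\le r\le s+1$ we determine the minimum number of copies of $K_{s,t}$ up to a factor $n^{o_t(1)}$, once the number of $r$-cliques exceeds the generalized Tur\'an number by a factor $n^{O(1/t)}$. For a positive proportion of all $s$, a constant factor suffices. In this range our results asymptotically solve a problem of Dubroff, Gunby, Narayanan and Spiro, and the answer is not the one they conjectured.
\end{abstract}

\section{Introduction}
A supersaturation theorem says how many copies of a graph $F$ must appear once a graph is too large to avoid $F$. In this paper, size is measured by the number of cliques. We write $\N(F,G)$ for the number of subgraphs of $G$ isomorphic to $F$. Following Alon and Shikhelman~\cite{AS}, we write $\ex(n,H,F)$ for the largest value of $\N(H,G)$ over $F$-free graphs $G$ on $n$ vertices. The \textit{clique supersaturation problem} asks for the minimum of $\N(F,G)$ when $\N(K_r,G)$ is given and exceeds $\ex(n,K_r,F)$.

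For bipartite $F$, the basic case is $F=K_{s,t}$. When $r=2$, the following result of Erd\H{o}s and Simonovits shows that the random graph is optimal up to a constant factor.

\begin{prop}[\cite{ES}]\label{prop:ES}
Let $s\le t$. If $k$ is sufficiently large in terms of $s$ and $t$, then every $n$-vertex graph with $kn^{2-1/s}$ edges contains $\Om(k^{st}n^s)$ copies of $K_{s,t}$.
\end{prop}

For $r\le s+1$ we have $\ex(n,K_r,K_{s,t})=O(n^{r-\binom r2/s})$, and this is tight when $t$ is large~\cite{AS,MYZ}. Dubroff, Gunby, Narayanan and Spiro~\cite{DGNS} studied what happens above this threshold. For $s=2$, they found the order of magnitude of the minimum in graphs with $kn^{3/2}$ copies of $K_r$ whenever $k\ge n^{(r-2)/2t}$. Their extremal graphs are unions of random cliques. They posed the case $s\ge3$ as an open problem, and showed that unions of nearly disjoint cliques cannot beat the random graph when $r\le s$. This led them to the following conjecture.

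\begin{conj}[\cite{DGNS}]\label{conj:DGNS}
Let $2\le r\le s\le t$. For $k$ at least a suitable constant, every $n$-vertex graph with $kn^{r-\binom r2/s}$ copies of $K_r$ has at least $k^{st/\binom r2}n^{s-o(1)}$ copies of $K_{s,t}$.
\end{conj}

They singled out $r=s=3$ as the first open case. For constant $k$ the conjecture then predicts $n^{3-o(1)}$ copies, while they expected their method to give about $n^{7/3}$.

\subsection{Our results}
We begin with this first case. For large $t$ the correct exponent turns out to be $8/3$.

\begin{thm}\label{thm:K3t}
Let $t\ge3$ and $\beta=\frac{t}{3t-1}$. There is a constant $k_0=k_0(t)$ such that every $n$-vertex graph $G$ with $kn^2$ triangles and $k\ge k_0$ satisfies
\[\N(K_{3,t},G)=\Om(k^{t+\beta}n^{3-\beta}).\]
Moreover, let $\ep>0$ and let $t$ be sufficiently large in terms of $\ep$. Whenever $n^2\le kn^2\le\binom n3$, there is an $n$-vertex graph $G$ with at least $kn^2$ triangles and
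\[\N(K_{3,t},G)=O(k^{t+\beta}n^{3-\beta+\ep}).\]
\end{thm}

Our main result treats every $3\le r\le s+1$.

\begin{thm}\label{thm:main}
Let $3\le r\le s+1$, and put
\[w=\frac{s}{\binom r2},\qquad \al=\frac{r-2}{3}.\]
For every $\ep>0$ and every $t\ge t_0(s,\ep)$ there is a constant $k_0$ such that the following hold whenever $k\ge1$ and $N=kn^{r-\binom r2/s}\le\binom nr$.
\begin{enumerate}
\item[(a)] There is an $n$-vertex graph $G$ with $\N(K_r,G)\ge N$ and
\[\N(K_{s,t},G)=O\big(k^{w(t+\al)}n^{s-\al+\ep}\big).\]
\item[(b)] If $k\ge k_0n^{\binom r3/(st)}$, then every $n$-vertex graph $G$ with $\N(K_r,G)\ge N$ has
\[\N(K_{s,t},G)=\Om\big(k^{w(t+\al)}n^{s-\al-\ep}\big).\]
\item[(c)] The conclusion of (b) holds for all $k\ge k_0$ if $\binom r2$ divides $s$. The same is true if $3$ divides $s(r-2)$ and $s\ge r^5$.
\end{enumerate}
\end{thm}

The proof allows $\ep=O_s(1/\log\log t)$. Up to the factor $n^{\pm\ep}$, the theorem says that the minimum equals the count in the random graph $G_{n,p}$ with $N$ cliques multiplied by $p^{s(r-2)/3}$. In particular, Conjecture~\ref{conj:DGNS} fails for all $3\le r\le s$ and large $t$.

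Part (b) comes from an explicit bound which needs no assumption that $t$ is large, and which also covers $r>s+1$. For $j\ge0$ define
\begin{equation}\label{eq:ac}
c_j=t\big(1-(1-1/t)^{\min\{j,s\}}\big),\qquad a_j=\sum_{i=0}^{j-1}c_i.
\end{equation}

\begin{thm}\label{thm:lower}
Let $2\le s\le t$ and $2\le r\le s+t$. There is a constant $C$ such that every $n$-vertex graph $G$ with $\N(K_r,G)=N\ge Cn^{r-a_r/s}$ satisfies
\[\N(K_{s,t},G)=\Om\big((Nn^{-r})^{st/a_r}n^{s+t}\big).\]
\end{thm}

For $s=2$ this is the sharp bound of~\cite{DGNS}.

Finally, in terms of homomorphism densities we can replace $K_r$ by an arbitrary graph $H$. Let $\hd(H,G)$ be the probability that a random map $V(H)\to V(G)$ is a homomorphism. The \textit{density domination exponent} $\rho(H,F)$ is the least $c$ such that $\hd(F,G)\ge\hd(H,G)^c$ for all graphs $G$. It has been studied by Stoner~\cite{Stoner} and by Blekherman, Raymond, Razborov and Wei~\cite{BRRW}. We show that for $F=K_{s,t}$ it is asymptotically determined by the numbers of edges and triangles of $H$.

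\begin{thm}\label{thm:H}
Let $s\ge2$, and let $H$ be a graph with at least one edge and maximum degree at most $s$. Then, as $t\to\infty$,
\[\rho(H,K_{s,t})=\frac{st}{e(H)}+\frac{s\,\N(K_3,H)}{e(H)^2}+O_{H,s}\Big(\frac1{\log\log t}\Big).\]
\end{thm}

For triangle-free $H$, the reverse Sidorenko inequality of Sah, Sawhney, Stoner and Zhao~\cite{SSSZ} gives this formula with no error term. They also showed that their inequality fails whenever $H$ contains a triangle. Sah, Sawhney, Tidor and Zhao~\cite{SSTZ} used tensor powers to build sparse graphs with random-like bipartite counts but the wrong number of triangles. These examples already suggest that the random graph can be beaten, and our construction also uses tensor powers. What is new is a base graph that achieves the largest possible saving, together with the matching lower bounds.

Implied constants may depend on $r,s,t$ and $H$, except that subscripts, as in $O_s(\cdot)$, list all the parameters on which a constant depends. Logarithms are natural.

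\section{Supersaturation}
This section contains our lower bounds on the number of copies of $K_{s,t}$. For a tuple $X$ of vertices of $G$, let $d(X)$ be the number of vertices adjacent to every entry of $X$, so that $d(\emptyset)=n$. Let $\K_j$ be the set of ordered $j$-cliques of $G$, with $\K_0=\{\emptyset\}$.

We will use some elementary properties of the numbers in \eqref{eq:ac}. For $1\le j\le s$,
\begin{equation}\label{eq:rec}
c_j=(1-1/t)c_{j-1}+1,\qquad a_j=(1-1/t)a_{j-1}+j-1,\qquad a_j+tc_j=jt.
\end{equation}
The first identity is immediate, and the other two follow by summing it. For $j\le s$, the quantity $c_j-j+\binom j2/t$ is nonnegative and is $O_s(t^{-2})$. Hence
\begin{equation}\label{eq:expand}
0\le a_j-\binom j2+\frac1t\binom j3=O_s(t^{-2})\qquad\text{for }j\le s+1.
\end{equation}

\subsection{Moments of Clique Degrees}
The following lemma can be viewed as a counting version of the bound on $\ex(n,K_r,K_{s,t})$ from~\cite{AS}.

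\begin{lem}\label{lem:moments}
Let $2\le s\le t$, let $G$ be an $n$-vertex graph, and define $p>0$ by $n^{s+t}p^{st}=\N(K_{s,t},G)+n^s$. Then
\[S(j,u):=\sum_{Q\in\K_j}d(Q)^u=O(n^{j+u}p^{a_j+uc_j})\]
for all integers $0\le j\le s$ and $0\le u\le s-j+1$. When $j=s$, this holds for all $0\le u\le t$.
\end{lem}

\begin{proof}
Since $d^t=O(\binom dt+1)$, summing over $s$-tuples $X$ of distinct vertices gives
\begin{equation}\label{eq:tth}
\sum_Xd(X)^t=O(n^{s+t}p^{st}).
\end{equation}
Also $p\ge n^{-1/s}$ and $0\le c_j\le s$, so $np^{c_j}\ge1$.

We use induction on $j$, the case $j=0$ being trivial. Let $1\le j\le s$. By H\"older's inequality it is enough to treat the two extreme values of $u$. For $u=0$ we have $S(j,0)=S(j-1,1)=O(n^jp^{a_j})$.

Now let $u=s-j+1$, and write $(d)_u$ for the falling factorial. Then
\[S(j,u)=O\Big(S(j,0)+\sum_{Q\in\K_j}(d(Q))_u\Big),\]
and the first term is small enough because $np^{c_j}\ge1$. Let $\mathcal X$ be the set of $s$-tuples which consist of some $Q'\in\K_{j-1}$ followed by $u$ distinct common neighbors of $Q'$. Thus $|\mathcal X|\le S(j-1,u)$. Writing $Q=(Q',y)$ and choosing $y$ last, we obtain from H\"older's inequality and \eqref{eq:tth} that
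\begin{align*}
\sum_{Q\in\K_j}(d(Q))_u=\sum_{X\in\mathcal X}d(X)
&=O\big(S(j-1,u)^{1-1/t}\,n^{1+s/t}p^s\big)\\
&=O\big(n^{s+1}p^{(1-1/t)(a_{j-1}+uc_{j-1})+s}\big).
\end{align*}
Since $s=(j-1)+u$, the exponent of $p$ equals $a_j+uc_j$ by \eqref{eq:rec}. This completes the induction.

For the last assertion, \eqref{eq:tth} and the identity $a_s+tc_s=st$ give the bound for $S(s,t)$. H\"older's inequality then gives it for all $0\le u\le t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $r\le s$ then $N\le S(r,0)$. If $r>s$ then $N\le S(s,r-s)$ and $a_r=a_s+(r-s)c_s$. In both cases Lemma~\ref{lem:moments} gives $N=O(n^rp^{a_r})$, that is,
\[\N(K_{s,t},G)+n^s=\Om\big((Nn^{-r})^{st/a_r}n^{s+t}\big).\]
The right side is $\Om(C^{st/a_r}n^s)$, so the term $n^s$ can be dropped when $C$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By \eqref{eq:expand}, the assumption on $k$ lets us apply Theorem~\ref{thm:lower}, and $st/a_r=w(t+\al)+O_s(1/t)$. It remains to observe that
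\begin{equation}\label{eq:convert}
(Nn^{-r})^{w(t+\al)}n^{s+t}=k^{w(t+\al)}n^{s-\al}\qquad\text{and}\qquad n^{-1/w}\le Nn^{-r}\le1.
\end{equation}
Thus the error in the exponent costs only a factor $n^{O_s(1/t)}$.
\end{proof}

For homomorphism densities a similar induction works for every $H$. Each vertex that we remove loses $1/t$ in the exponent for each triangle containing it.

\begin{proof}[Proof of Theorem~\ref{thm:H} Upper Bound]
Let $G$ be a graph with at least one edge, and let $p=\hd(K_{s,t},G)^{1/st}\le1$. Let $X$ be a uniformly random $j$-tuple of vertices, where $j\le s$. Jensen's inequality, applied to the common neighborhood of a random $t$-tuple, gives
\begin{equation}\label{eq:norm}
\E[(d(X)/n)^t]^{1/t}=\hd(K_{j,t},G)^{1/t}\le p^j.
\end{equation}
If a vertex $v$ of a graph $J$ has degree $j\le s$, then \eqref{eq:norm} and H\"older's inequality give $\hd(J,G)\le\hd(J-v,G)^{1-1/t}p^j$. By induction, every $s$-degenerate graph $J$ satisfies
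\begin{equation}\label{eq:crude}
\hd(J,G)\le p^{e(J)-O_J(1/t)}.
\end{equation}

We now show by induction on $v(H)$ that every $H$ of maximum degree at most $s$ satisfies
\begin{equation}\label{eq:fine}
\hd(H,G)\le p^{e(H)-\N(K_3,H)/t-O_H(t^{-2})}.
\end{equation}
This is trivial if $H$ has no edges. Otherwise, pick a vertex $v$ with neighborhood $R$, and let $H'=H-v$. For $X\in V(G)^R$, let $f(X)$ be the probability that a random extension of $X$ to $V(H')$ is a homomorphism of $H'$. Then $\E f=\hd(H',G)$ and $\E f^2=\hd(J,G)$, where $J$ is formed by gluing two copies of $H'$ along $H[R]$. The graph $J$ has $2e(H')-e(H[R])$ edges. It is $s$-degenerate, as one sees by deleting the vertices outside $R$ first. H\"older's inequality and \eqref{eq:norm} give
\[\hd(H,G)=\E\big[f^{1-2/t}\cdot(f^2)^{1/t}\cdot d(X)/n\big]\le\hd(H',G)^{1-2/t}\,\hd(J,G)^{1/t}\,p^{|R|}.\]
By induction and \eqref{eq:crude}, the right side is at most $p$ to the power
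\[e(H')+|R|-\frac{\N(K_3,H')+e(H[R])}{t}-O_H(t^{-2}).\]
This proves \eqref{eq:fine}. It follows that
\[\rho(H,K_{s,t})\le\frac{st}{e(H)-\N(K_3,H)/t-O_H(t^{-2})}=\frac{st}{e(H)}+\frac{s\,\N(K_3,H)}{e(H)^2}+O_{H,s}(1/t).\qedhere\]
\end{proof}

\subsection{Near the Tur\'an Threshold}
Theorem~\ref{thm:lower} says nothing when the answer is smaller than $n^s$. In that range a typical $s$-set may have fewer than $t$ common neighbors, so we need to find many atypical ones. For $K_{3,t}$ we use the triples formed by an edge together with an arbitrary vertex.

\begin{proof}[Proof of Theorem~\ref{thm:K3t} Lower Bound]
Let $N=kn^2$ and $\sigma=2-\frac{3-\beta}{t+\beta}$. Then $1<\sigma<2$ and
\[k^{t+\beta}n^{3-\beta}=(N/n^\sigma)^{t+\beta}.\]
Replace $G$ by a nonempty induced subgraph which maximizes $N/n^\sigma$. This decreases neither $k$ nor the desired bound. By maximality, every vertex now lies in at least $N(1-(1-1/n)^\sigma)\ge kn$ triangles. In particular all degrees are at least $4$.

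First suppose that $e(G)\ge k^\beta n^{2-\beta}$. Consider the $e(G)(n-2)$ pairs consisting of an edge $uv$ and a vertex $x\notin\{u,v\}$. Counting from the common neighbor $y$, we have
\[\sum_{uv,\,x}d(u,v,x)\ge\sum_ykn\,(d(y)-2)\ge kn\cdot e(G).\]
So these triples have at least $k\ge2t$ common neighbors on average. Each copy of $K_{3,t}$ arises from boundedly many pairs, and convexity gives
\[\N(K_{3,t},G)=\Om(e(G)\,nk^t)=\Om(k^{t+\beta}n^{3-\beta}).\]

Now suppose that $e(G)<k^\beta n^{2-\beta}$. Then at least $n/2$ vertices have degree at most $D=\lceil4k^\beta n^{1-\beta}\rceil$. After adding isolated vertices, the neighborhood of such a vertex is a $D$-vertex graph with at least $kn$ edges. Since $k\le n$ and $\beta>1/3$, we have $kn/D^{3/2}=\Om(k^{1/2})$. By Proposition~\ref{prop:ES}, this neighborhood contains $\Om((kn)^{2t}D^{2-3t})$ copies of $K_{2,t}$. Each of them forms a $K_{3,t}$ with the chosen vertex. As $(3t-2)\beta=t-\beta$, we conclude that
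\[\N(K_{3,t},G)=\Om\big(n(kn)^{2t}D^{2-3t}\big)=\Om(k^{t+\beta}n^{3-\beta}).\qedhere\]
\end{proof}

In general we use $s$-sets made of about $w$ disjoint cliques of each size $1,2,\ldots,r-1$. To see why, suppose that $G$ is very regular. A given vertex is then joined to all of a random $j$-clique with probability about $|\K_{j+1}|/(n|\K_j|)$. These probabilities telescope, so our $s$-set has about $n(|\K_r|/n^r)^w\ge k^w$ common neighbors, whatever the numbers of smaller cliques are.

\begin{prop}\label{prop:window}
Let $r\ge3$, and suppose that $\binom r2$ divides $s$ or that $s\ge r^5$. Let $t$ be sufficiently large in terms of $s$, and let $k$ be sufficiently large in terms of $t$. Then every $n$-vertex graph $G$ with $N=kn^{r-\binom r2/s}$ copies of $K_r$ satisfies
\[\N(K_{s,t},G)=\Om\big(\min\{n^s,\ k^{wt}n^{s-\lceil s\al\rceil/s-O_s(1/t)}\}\big).\]
\end{prop}

\begin{proof}
The assumptions imply $r\le s$ and $w\ge1$. We may assume $\N(K_{s,t},G)\le n^s$, so that $p=\Theta(n^{-1/s})$ in Lemma~\ref{lem:moments}. In particular $e(G)=O(n^{2-1/s})$. Put $\ell_j=j-\binom j2/s$.

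\begin{claim}\label{cl:heavy}
There is a positive $\delta=O_s(1/t)$ with the following property. For $1\le j<r$, call a $j$-clique \emph{heavy} if it lies in more than $Nn^{-\ell_j+\delta}$ copies of $K_r$. Then at most $N/2$ copies of $K_r$ contain a heavy clique.
\end{claim}

\begin{proof}
Let $1\le j<r$ and $u=s-j+1\ge2$. By Lemma~\ref{lem:moments}, there is a constant $A=A(s)>0$ such that $S(j,u)=O(n^{\ell_j+u(1-j/s)+A/t})$. Suppose that $\mathcal Q\subseteq\K_j$ has size $O(n^{\ell_j-x})$, where $x\ge4A/t$. The number of ordered $(j+1)$-cliques which begin with a member of $\mathcal Q$ is
\[\sum_{Q\in\mathcal Q}d(Q)\le|\mathcal Q|^{1-1/u}S(j,u)^{1/u}=O(n^{\ell_{j+1}-x/2+A/t})=O(n^{\ell_{j+1}-x/4}).\]
Take $\delta=4^rA/t$. There are $O(n^{\ell_j-\delta})$ heavy $j$-cliques. Applying the estimate above $r-j$ times shows that they lie in $O(n^{\ell_r})=O(N/k)$ copies of $K_r$ in total. The claim follows because $k$ is large.
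\end{proof}

Choose a copy of $K_r$ containing no heavy clique uniformly at random, and let $(Y_1,\ldots,Y_r)$ be a uniformly random ordering of it. Let $\nu_j$ be the distribution of $(Y_1,\ldots,Y_j)$, and let $h_j$ be its entropy. By Claim~\ref{cl:heavy}, we have $h_r\ge\log(N/2)$ and
\begin{equation}\label{eq:spread}
\nu_j(Q)\le2n^{-\ell_j+\delta}\qquad\text{for all }1\le j<r\text{ and }Q\in\K_j.
\end{equation}
For a vertex $y$, let $\phi_j(y)$ be the $\nu_j$-measure of the set of ordered $j$-cliques inside the neighborhood of $y$. The next claim makes the telescoping argument precise. It uses Jensen's inequality in the manner of Li and Szegedy~\cite{LiSz}.

\begin{claim}\label{cl:telescope}
We have $\sum_y\prod_{j=1}^{r-1}\phi_j(y)^w\ge(k/2)^w$.
\end{claim}

\begin{proof}
Let $Q=(Y_1,\ldots,Y_j)$ and $Y=Y_{j+1}$, and note that $Y$ has distribution $\nu_1$. Since $Q$ always lies in the neighborhood of $Y$,
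\[\E\left[\frac{\nu_j(Q)\,\nu_1(Y)}{\nu_{j+1}(Q,Y)\,\phi_j(Y)}\right]\le1.\]
By Jensen's inequality, $\E\log\phi_j(Y_1)\ge h_{j+1}-h_j-h_1$. The sum of these bounds over $1\le j<r$ is $h_r-rh_1$. A second application of Jensen's inequality gives
\[\log\sum_y\prod_j\phi_j(y)^w\ge\E\log\frac{\prod_j\phi_j(Y_1)^w}{\nu_1(Y_1)}\ge wh_r-(wr-1)h_1.\]
As $h_1\le\log n$ and $N=kn^{r-1/w}$, the right side is at least $w\log(k/2)$.
\end{proof}

\begin{claim}\label{cl:round}
There are nonnegative integers $m_1,\ldots,m_{r-1}$ such that
\[\sum_jjm_j=s,\qquad\sum_j\binom j2m_j\le\lceil s\al\rceil,\qquad\sum_y\prod_j\phi_j(y)^{m_j}\ge(k/2)^w.\]
\end{claim}

\begin{proof}
Note that $w\binom r2=s$ and $w\binom r3=s\al$. If $w$ is an integer, we take $m_j=w$ for all $j$. Otherwise $s\ge r^5$, so $w\ge r^3$. Round $s\al$ randomly up or down to an integer $g$ with mean $s\al$. In the same way, round $w$ to an integer $m_j$ for each $3\le j<r$. Then set
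\[m_2=g-\sum_{j\ge3}\binom j2m_j,\qquad m_1=s-\sum_{j\ge2}jm_j.\]
Every $m_j$ has mean $w$, and the first two conditions always hold. We also have $|m_2-w|\le\binom r3$ and $|m_1-w|\le2\binom r3+\binom r2\le r^3$, so every $m_j$ is nonnegative. By convexity of the exponential function, $\E\prod_j\phi_j(y)^{m_j}\ge\prod_j\phi_j(y)^w$ for each $y$. Hence Claim~\ref{cl:telescope} shows that some outcome satisfies the third condition.
\end{proof}

Form a random $s$-tuple $X$ by concatenating $m_j$ samples from $\nu_j$ for each $j$, with all samples independent. Then $\E\,d(X)=\sum_y\prod_j\phi_j(y)^{m_j}\ge(k/2)^w$. A repeated vertex in $X$ must come from two different samples. By \eqref{eq:spread}, the tuples with a repeated vertex therefore contribute at most
\[s^2\sum_z\nu_1(z)^2d(z)=O(n^{-2+2\delta}e(G))=O(1)\]
to this expectation, where we used that $\delta\le1/(2s)$ for large $t$.

Call an $s$-tuple \emph{good} if its entries are distinct and have at least $2t$ common neighbors. As $k$ is large, $\E[d(X)1_{X\text{ good}}]=\Om(k^w)$, and hence $\E[d(X)^t1_{X\text{ good}}]=\Om(k^{wt})$. On the other hand, \eqref{eq:spread} shows that $X$ takes each value with probability at most
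\[2^sn^{-\sum_jm_j\ell_j+s\delta}\le2^sn^{-s+\lceil s\al\rceil/s+s\delta}.\]
It follows that
\[\N(K_{s,t},G)=\Om\Big(\sum_{X\text{ good}}d(X)^t\Big)=\Om\big(k^{wt}n^{s-\lceil s\al\rceil/s-s\delta}\big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By increasing $k$ we may assume $\N(K_r,G)=N$, and by (b) we may assume $k=O(n^{\binom r3/(st)})$. Then $k^{wt}=O(n^\al)$ and $k^{w\al}=O(n^{\al^2/t})$. Under either divisibility assumption, $s\al$ is an integer. Hence both terms in the minimum in Proposition~\ref{prop:window} are $\Om(k^{w(t+\al)}n^{s-\al-O_s(1/t)})$.
\end{proof}

\section{Constructions}
In this section we build graphs that match the bounds above. Consider a graph of density $p$ in which adjacent pairs have $B$ times as many common neighbors as typical pairs. Compared with $G_{n,p}$, it has $B$ times as many triangles. The copies of $K_{s,t}$ with one edge inside the $s$-side should contribute $pB^t$ times the random count. We can therefore hope to take $B=p^{-1/t}$ at no cost. The difficulty is to do this without creating triples that have very large common neighborhoods, as happens in a union of cliques.

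Our vertices will be partial colorings of a large set, in which only a small fraction of the elements receive a color. Roughly speaking, two vertices are adjacent if their domains overlap in at least the expected number of elements and the colorings agree there. Because the domains are sparse, the overlaps of three of them will be negligible.

We work with weighted graphs, meaning symmetric functions $W\ge0$ on $\Sigma^2$ for a finite probability space $(\Sigma,\mu)$. We put $\hd(J,W)=\E\prod_{uv\in E(J)}W(x_u,x_v)$, where the $x_v$ are independent with distribution $\mu$. Throughout the section we fix $s\ge2$ and a graph $H$ with $e\ge1$ edges and $T$ triangles. We assume that $t$ is sufficiently large in terms of $s$ and $H$, and $o(\cdot)$ refers to $t\to\infty$.

\subsection{Sparse Colorings}
Set
\[q=\lfloor(\log t)^{1/s}\rfloor,\qquad b=\frac{\log q}{t},\qquad\eta=\frac{b}{q-1},\qquad L=\eta^2\log q.\]
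Note that $\eta\le1/t$. Let $\Sigma=\{0,1,\ldots,q\}$, with $\mu(0)=1-\eta$ and $\mu(i)=\eta/q$ for $i\ge1$. We call the nonzero elements \emph{colored}. Define
\[W(x,y)=\begin{cases}1&\text{if }x=0\text{ or }y=0,\\ q&\text{if }x=y\ne0,\\0&\text{otherwise.}\end{cases}\]
For a graph $J$ and a set $A\subseteq V(J)$, let $z(A)$ be the cycle rank of $J[A]$. That is, $z(A)$ is $e(J[A])-|A|$ plus the number of components of $J[A]$. The product $\prod_{uv\in E(J)}W(x_u,x_v)$ is nonzero exactly when each component of the colored set is monochromatic. Hence
\begin{equation}\label{eq:cycle}
\E\Big[\prod_{uv\in E(J)}W(x_u,x_v)\ \Big|\ A\text{ is the set of colored vertices}\Big]=q^{z(A)}.
\end{equation}

\begin{lem}\label{lem:few}
We have $\hd(K_{s,t},W)\le1+s^2\eta^2$. Also, $\hd(J,W)\le1+\eta^2$ for every graph $J$ with at most $2v(H)$ vertices.
\end{lem}

\begin{proof}
Write $\hd(K_{s,t},W)=\E[D^t]$, where $D=\E_y\prod_{i=1}^sW(x_i,y)$. If exactly $j\ge2$ of the $x_i$ are colored and they all have the same color, then $D=1-\eta+\eta q^{j-1}$. In every other case $D\le1$. Therefore
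\[\hd(K_{s,t},W)\le1+\binom s2\frac{\eta^2}{q}(1+b)^t+s^3\eta^3(1+\eta q^{s-1})^t.\]
By our choice of parameters, $(1+b)^t\le q$ and $(1+\eta q^{s-1})^t\le\exp(q^{s-1})=t^{o(1)}$. The last term is thus at most $\eta^2$, which proves the first bound. For the second, $z(A)=0$ when $|A|\le2$, so \eqref{eq:cycle} gives $\hd(J,W)\le1+v(J)^3\eta^3q^{e(J)}\le1+\eta^2$.
\end{proof}

The next lemma describes the copies of $H$ that we will count. It is important that both ends of each edge are colored with probability almost exactly $\eta^2$, as they would be under $\mu$. We also write $\mu$ for its product measures.

\begin{lem}\label{lem:tilt}
There is a distribution $\nu$ on $\Sigma^{V(H)}$ such that, for every edge $uv$ of $H$, we have $W(x_u,x_v)>0$ almost surely and
\[\E_\nu\log W(x_u,x_v)=L\big(1+o(t^{-3/2})\big).\]
Moreover,
\[\E_\nu\log\frac{\nu(x)}{\mu(x)}=L\Big(e-\frac Tt+o(t^{-3/2})\Big).\]
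\end{lem}

\begin{proof}
In this proof, implied constants depend only on $H$. Let $\tau_{uv}$ be the number of triangles containing the edge $uv$, so that $\sum_{uv}\tau_{uv}=3T$. Let $A(x)$ be the set of colored vertices of $x$, and define
\[\nu(x)=\frac{\mu(x)}{Z}\prod_{uv\in E(H)}W(x_u,x_v)\prod_{uv\in E(H[A(x)])}(1-\tau_{uv}b),\]
where $Z$ is the normalizing constant. Put $f(A)=q^{z(A)}\prod_{uv\in E(H[A])}(1-\tau_{uv}b)$. If $A$ is a random set containing each vertex independently with probability $\eta$, then \eqref{eq:cycle} gives
\[Z=\E f(A),\qquad\nu(u,v\in A(x))=\frac{\eta^2}{Z}\,\E[f(A)\mid u,v\in A].\]

We have $f(A)=1$ if $A$ spans no edge, and $f(\{u,v\})=1-\tau_{uv}b$ for an edge $uv$. If $|A|=3$, then $f(A)=q+O(qb)$ when $A$ is a triangle and $f(A)=1+O(b)$ otherwise. In all cases $0\le f(A)\le q^e$. Put $\theta=\eta^2q^{e+2}$, and recall that $b=\eta(q-1)$. Sorting by the size of $A$, we obtain
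\[Z=1-\eta^2\sum_{uv}\tau_{uv}b+T\eta^3(q-1)+O(\eta^2\theta)=1-2T\eta^2b+O(\eta^2\theta).\]
Similarly, for each edge $uv$,
\[\E[f(A)\mid u,v\in A]=1-\tau_{uv}b+\tau_{uv}\eta(q-1)+O(\theta)=1+O(\theta).\]
So $\nu(u,v\in A(x))=\eta^2(1+O(\theta))$, and hence $\E_\nu\log W(x_u,x_v)=L(1+O(\theta))$. Finally,
\begin{align*}
\E_\nu\log\frac{\nu(x)}{\mu(x)}&=\sum_{uv\in E(H)}\nu(u,v\in A(x))\log\big(q(1-\tau_{uv}b)\big)-\log Z\\
&=eL-3T\eta^2b+2T\eta^2b+O(L\theta).
\end{align*}
The lemma follows because $\eta^2b=L/t$ and $\theta\le t^{-2+o(1)}$.
\end{proof}

\subsection{Graphs from Tensor Powers}
For an integer $m\ge0$, let $p=\exp(-mL)$, and define a weighted graph on $\Sigma^m$ by
\[U_m(x,y)=\min\Big\{1,\ p\prod_{i=1}^mW(x_i,y_i)\Big\}.\]
Put $\lambda=e-T/t+t^{-3/2}$.

\begin{lem}\label{lem:tensor}
There is a constant $c>0$, independent of $m$, such that
\[\hd(H,U_m)\ge cp^\lambda\qquad\text{and}\qquad\hd(K_{s,t},U_m)\le p^{st-s^2/\log q}.\]
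Also, $\hd(J,U_m)\le p^{e(J)-1/\log q}$ for every graph $J$ with at most $2v(H)$ vertices.
\end{lem}

\begin{proof}
Every graph $J$ satisfies $\hd(J,U_m)\le p^{e(J)}\hd(J,W)^m$. Since $\exp(m\eta^2)=p^{-1/\log q}$, both upper bounds follow from Lemma~\ref{lem:few}.

For the lower bound, let $\xi=t^{-3/2}/(e+1)$. Let $\mathcal E$ be the set of maps $x:V(H)\to\Sigma^m$ such that
\[\frac{\nu^{\otimes m}(x)}{\mu(x)}\le p^{-(e-T/t+\xi)}\qquad\text{and}\qquad\prod_{i=1}^mW(x_{u,i},x_{v,i})\ge p^{-(1-\xi)}\ \text{ for all }uv\in E(H).\]
By Lemma~\ref{lem:tilt} and the law of large numbers, $\nu^{\otimes m}(\mathcal E)\ge1/2$ for all large $m$. Thus $\mu(\mathcal E)\ge\frac12p^{e-T/t+\xi}$. On $\mathcal E$, each edge of $H$ has $U_m$-weight at least $p^\xi$, so $\hd(H,U_m)\ge\frac12p^\lambda$. As $\hd(H,U_m)$ is always positive, we can cover the finitely many remaining values of $m$ by decreasing the constant.
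\end{proof}

The exponent achieved by these weighted graphs is
\begin{equation}\label{eq:gamma}
\gamma:=\frac{st-s^2/\log q}{\lambda}=\frac{st}{e}+\frac{sT}{e^2}+O_{H,s}\Big(\frac1{\log\log t}\Big).
\end{equation}
To obtain ordinary graphs, let $G(n,U_m)$ be the following random graph on $[n]$. Choose $x_1,\ldots,x_n\in\Sigma^m$ independently according to $\mu$. Then include each edge $ij$ independently with probability $U_m(x_i,x_j)$.

\begin{proof}[Proof of Theorem~\ref{thm:H} Lower Bound]
For fixed $m$, the homomorphism densities of $G(n,U_m)$ converge almost surely to those of $U_m$ as $n\to\infty$; see~\cite{LoSz}. So $\rho=\rho(H,K_{s,t})$ satisfies $\hd(K_{s,t},U_m)\ge\hd(H,U_m)^\rho$. By Lemma~\ref{lem:tensor}, $p^{\gamma\lambda}\ge(cp^\lambda)^\rho$ for every $m$. Letting $m\to\infty$ gives $\rho\ge\gamma$, and we are done by \eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
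Take $H=K_r$, so that $e=\binom r2$ and $T=\al e$. Then \eqref{eq:gamma} reads $\gamma=w(t+\al)+O_s(1/\log\log t)$. By \eqref{eq:convert}, it suffices to find an $n$-vertex graph with at least $N$ copies of $K_r$ and $O((Nn^{-r})^\gamma n^{s+t})$ copies of $K_{s,t}$.

If $Nn^{-r}$ is bounded below by a positive constant, then $K_n$ works. This includes the case that $n$ is bounded. We may therefore assume that $n$ is large and that $2Nn^{-r}\le cr^{-r}$. Choose the largest $m$ with $cr^{-r}p^\lambda\ge2Nn^{-r}$, so that $p^\lambda=\Theta(Nn^{-r})$. Let $G=G(n,U_m)$ and $X=\N(K_r,G)$. Lemma~\ref{lem:tensor} gives
\[\E X\ge\binom nrcp^\lambda\ge2N,\qquad\E\,\N(K_{s,t},G)\le n^{s+t}p^{\gamma\lambda}=O\big((Nn^{-r})^\gamma n^{s+t}\big).\]

It remains to show that $X$ is concentrated. Let $J_j$ be the union of two copies of $K_r$ which share exactly $j$ vertices, so $e(J_j)=2e-\binom j2$. Vertex-disjoint cliques appear independently. Using Lemma~\ref{lem:tensor} and $\lambda\le e$, we get
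\[\frac{\operatorname{Var}X}{(\E X)^2}=O\Big(\sum_{j=1}^r\frac{n^{2r-j}\,\hd(J_j,U_m)}{n^{2r}p^{2\lambda}}\Big)=O\Big(\sum_{j=1}^rn^{-j}p^{-\binom j2-1/\log q}\Big).\]
Since $k\ge1$, we have $p=\Om(n^{-(1+o(1))/s})$. Since $j\le s+1$, we have $\binom j2/s\le j/2$. The last sum is therefore $O(n^{-1/4})$ when $t$ is large. By Chebyshev's inequality, $X\ge N$ with probability at least $2/3$. By Markov's inequality, $\N(K_{s,t},G)$ is at most twice its mean with probability at least $1/2$. Some outcome has both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K3t} Upper Bound]
Apply Theorem~\ref{thm:main}(a) with $r=s=3$ and with $\ep/2$ in place of $\ep$. This gives $O(k^{t+1/3}n^{8/3+\ep/2})$ copies of $K_{3,t}$, which suffices because $1/3<\beta\le1/3+\ep/2$ for large $t$.
\end{proof}

\section{Concluding Remarks}
Our results determine the clique supersaturation exponent of $K_{s,t}$ for $r\le s+1$, with an error that vanishes as $t$ grows. They leave open the following three questions.

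\medskip
\textbf{Fixed $t$}. The error in Theorem~\ref{thm:main}(a) tends to zero very slowly. For no fixed $s,t\ge3$ do we know whether Theorem~\ref{thm:lower} is exactly tight for triangles.

\begin{prob}
Is there a $t\ge3$ for which the exponent $3-\frac{t}{3t-1}$ in Theorem~\ref{thm:K3t} is best possible?
\end{prob}

\textbf{Small $k$}. When Theorem~\ref{thm:main}(c) does not apply, we have not determined the answer for $k_0\le k\le n^{\binom r3/(st)}$. For $s\ge r^5$, Proposition~\ref{prop:window} leaves a gap of at most $\frac{2}{3s}+o_t(1)$ in the exponent of $n$. Some condition on $s$ may well be needed. For $s=2$, $r=3$ and constant $k$, our construction has about $n^{5/3}$ copies of $K_{2,t}$, whereas a separate conjecture in~\cite{DGNS} predicts that $n^{3/2+o(1)}$ is possible. We do not resolve that conjecture.

\medskip
\textbf{Larger Cliques}. For $s+2\le r<s+t$, the random clique construction of~\cite{DGNS} has $\Om(N)$ copies of $K_r$ and $O((Nn^{-r})^{\gamma'}n^{s+t})$ copies of $K_{s,t}$, where
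\[\gamma'=\frac{st}{1+(r-2)\frac{st-1}{s+t-2}}\ge\frac tr.\]
In this range $a_r=sr-O_s(1)$. Theorem~\ref{thm:lower} therefore shows that the exponent $\gamma'$ is optimal up to a factor $1+O_s(1/r)$. For fixed $r$, we do not know whether the better of the random graph and the random clique construction is optimal to first order.

\begin{prob}
Let $s\ge3$ and $r\ge s+2$. Is it true that
\[\lim_{t\to\infty}\frac{\rho(K_r,K_{s,t})}{t}=\max\left\{\frac{s}{\binom r2},\ \frac{s}{s(r-2)+1}\right\}?\]
\end{prob}

\end{document}
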